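\documentclass[11pt]{amsart}

\allowdisplaybreaks[4]
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
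\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Lax equations for Kac--Wakimoto hierarchies]
{\textbf{Lax equations for all Kac--Wakimoto hierarchies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac and Wakimoto attached a system of Hirota bilinear equations to each
conjugacy class of a simply laced Weyl group. We prove that each of these
systems is equivalent to a Hamiltonian hierarchy of Lax equations, which are
polynomial evolution equations for finitely many unconstrained functions of one
space variable. This answers a question stated by Cheng and Milanov. The
equivalence with Lax equations holds for all affine Lie algebras and at all
levels. We determine which linear combinations of the flows can serve as the
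space derivative, and we show that the number of unknown functions is the degree
of a discriminant. The main step is a Drinfeld--Sokolov canonical form for Lax
operators whose constant part is not homogeneous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The basic representation of a simply laced affine Lie algebra has one vertex
operator realization for each conjugacy class of the Weyl group \cite{KP}. Kac
and Wakimoto \cite{KW} turned each realization into a system of Hirota bilinear
equations. These systems have since appeared in geometry. The Coxeter class
governs the invariants of simple singularities \cite{GM,FGM}, and the product of
the simple reflections at the non-branching nodes governs the Gromov--Witten
invariants of Fano orbifold lines \cite{MST}. A system of Hirota equations,
however, does not tell us what the dynamical variables are or which initial data
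may be prescribed. For this one needs a Lax representation.

Cheng and Milanov \cite{CM} found the Lax equations, together with their
logarithmic extension, for the class that corresponds to the orbifold lines of
type $D$. They stated the Lax description of the Kac--Wakimoto hierarchies in
general as an open question, and they expected their method to reach the other
classes of type $D$. The purpose of this paper is to answer the question for all
types and all classes.

The earlier results are of two kinds. For classical Lie algebras one can use
reductions of multi-component hierarchies of KP type; see
\cite{BtK,CDKVL,KvL,CWCC}. For arbitrary Lie algebras there is the construction
of Drinfeld and Sokolov \cite{DS} and its generalization \cite{GHM}, which
Hollowood and Miramontes \cite{HM} related to the Hirota equations. Their paper
is the closest to ours, and it needs two hypotheses. First, the Heisenberg
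subalgebra must contain a homogeneous regular element. This happens only for the
classes that are regular in the sense of Springer (see \cite{Sp,FHM,DF}), for
instance for 13 of the 112 classes of $E_8$. Second, the top graded component of
the representation must be one-dimensional. In a related direction, Feigin and
Frenkel \cite{FF} identified the differential polynomials of the modified
Drinfeld--Sokolov hierarchies with the functions on a homogeneous space, and
Ben-Zvi and Frenkel \cite{BF} extended this picture to Heisenberg subalgebras
that have a strongly regular element. We adopt their point of view in Section
\ref{sec:hirota}.

We remove both hypotheses of \cite{HM}. The space derivative will correspond to a
regular element $\Lambda$ of the Heisenberg subalgebra that need not be
homogeneous. Such elements always exist. The difficulty is that the gauge fixing
of Drinfeld and Sokolov breaks down, because the leading term of $\Lambda$ may
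commute with a part of the gauge group. We work instead along the chain of
centralizers of the homogeneous components of $\Lambda$. Such chains are familiar
from the theory of irregular connections \cite{BV,HY}. The key point is that, at
each step, the dressing operator can be normalized by a linear condition in the
representation which is invariant under the gauge group of the next centralizer.

Our space variable is a combination of the times, while the one in \cite{CM}
interpolates a lattice variable. The logarithmic flows of \cite{CM} are not part
of the Kac--Wakimoto hierarchy, and we do not consider them. The remaining
subsections contain the precise statements.

\subsection{Lax operators}\label{sec:lax_op}
Let $\g$ be a complex simple Lie algebra with Killing form $(\ |\ )$, Cartan
subalgebra $\h$, and root system $\Delta$. Fix an automorphism $\sigma$ of $\g$
of finite order $m$ that preserves $\h$, and put $w=\sigma|_{\h}$. Every element
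of the Weyl group arises in this way. Put
\[
\LL=\bigoplus_{k\in\ZZ}\LL_k,\qquad
\LL_k=\{X\in\g\ |\ \sigma X=e^{2\pi i k/m}X\}\,\zeta^k,\qquad
\fs=\LL\cap\h[\zeta,\zeta^{-1}].
\]
Let $D=\zeta\pa_\zeta$, and let $(X,Y)$ be the constant term of
$(X|Y)\in\CC[\zeta^{\pm m}]$. The cocycle $(DX,Y)$ makes
$\widehat\LL=\LL\oplus\CC K\oplus\CC D$ an affine Kac--Moody algebra
\cite[Chapter 8]{Kac}, and $\fs$ gives its Heisenberg subalgebra of type $w$.
Commutators are computed in $\LL$, unless they are commutators of operators on a
module. Fix an irreducible integrable highest weight $\widehat\LL$-module $V$ on
which $K$ acts by a number $\kappa>0$. We write $V=\bigoplus_{k\le0}V_k$ for its
grading by $D$, with $V_0\neq0$. The hierarchies of Section 1.1 correspond to
simply laced $\g$, inner $\sigma$, and $V$ of level one.

An element $a\in\fs_{>0}$ is called {\em regular} if the polynomial
$\alpha(a)\in\CC[\zeta]$ is non-zero for every $\alpha\in\Delta$. Regular
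elements exist: decompose a regular element of $\h$ into eigenvectors of $w$, and
multiply them by suitable positive powers of $\zeta$. We fix a regular element
$\Lambda\in\fs_{>0}$ and put
\begin{equation}\label{n}
n=\frac1m\sum_{\alpha\in\Delta}\deg_\zeta\alpha(\Lambda).
\end{equation}
This is the degree of the discriminant $\prod_\alpha\alpha(\Lambda)$ as a
polynomial in $z=\zeta^m$.

In Section \ref{sec:gradings} we choose a Cartan subalgebra $\ft$ and a Borel
subalgebra of $\LL_0$ adapted to $\Lambda$. They determine a triangular
decomposition $\LL=\fu\oplus\ft\oplus\fu^*$ with
$\LL_{<0}\subset\fu\subset\LL_{\le0}$, and a highest weight vector $v_0\in V_0$.
Let $\fp\subset\LL$ be the stabilizer of the line $\CC v_0$, let $\fr$ be the
nilradical of the opposite parabolic subalgebra, and put $\fn=\fp\cap\fu$. Then
$\fn$ is finite dimensional, $\fu=\fn\oplus\fr$, and $\LL=\fp\oplus\fr$. We write
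$X=X_++X_-$ for the last decomposition.

All algebras $C$ below are commutative $\CC$-algebras. For a graded subspace
$\mathfrak a\subset\LL$, let $\mathfrak a(C)$ be the space of series
$\sum_{k\le k_0}X_k$ with $X_k\in\mathfrak a_k\otimes C$. Put
$V(C)=\prod_kV_k\otimes C$. The Lie algebra $\fu(C)$ is pro-nilpotent and the
cocycle vanishes on it. Hence the groups
\[
U(C)=\exp\fu(C),\quad N(C)=\exp\fn(C),\quad R(C)=\exp\fr(C),\quad
H(C)=\exp\fs_{<0}(C)
\]
act on $V(C)$. Define
\[
\M(C)=\{L\in\fp(C)\ |\ L\in\Phi\Lambda\Phi^{-1}+\fu(C)
\text{ for some }\Phi\in U(C)\}.
\]
If $C$ has a derivation $\pa$, then we call $\pa-L$, for $L\in\M(C)$, a {\em Lax
operator}. We denote gauge transformations by
\[
\Phi*L=\Phi L\Phi^{-1}+\pa(\Phi)\Phi^{-1},\qquad\text{so that}\qquad
\pa-\Phi*L=\Phi(\pa-L)\Phi^{-1}.
\]
The group $N(C)$ acts on $\M(C)$ in this way. Finally, let
\[
\R=\CC[\pa_x^ku_i\ |\ 1\le i\le n,\ k\ge0]
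\]
be the ring of differential polynomials in $n$ variables.

\begin{theorem}\label{thm:canonical}
There exists $L(u)\in\M(\R)$ such that, for every differential algebra
$(C,\pa)$, the map
\[
N(C)\times C^n\to\M(C),\qquad (g,f)\mapsto g*L(f),
\]
is a bijection.
\end{theorem}

If $\dim V_0=1$, then the construction of $L(u)$ uses only linear algebra over
$\CC$. In general it also uses the Quillen--Suslin theorem.

\subsection{Dressing operators}
The formal diagonalization of Drinfeld and Sokolov extends to our Lax operators.

\begin{proposition}\label{prop:dress}
Every $L\in\M(C)$ can be written as $L=\Phi*(\Lambda+h)$ with $\Phi\in U(C)$ and
$h\in\fs_{<0}(C)$. The element $\Phi$ is unique up to right multiplication by
$H(C)$.
\end{proposition}

We fix such a pair $(\Phi,h)$ for $L=L(u)$ and call $\Phi$ the {\em dressing
operator}. For $a\in\fs_{>0}$ the series $A_a=\Phi a\Phi^{-1}\in\LL(\R)$ does not
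depend on this choice.

\subsection{Lax equations}

\begin{theorem}\label{thm:lax}
a) For each $a\in\fs_{>0}$ there is a unique pair, consisting of a derivation
$\pa_a$ of $\R$ commuting with $\pa_x$ and an element $\theta_a\in\fn(\R)$, such
that $L=L(u)$ satisfies
\begin{equation}\label{lax}
\pa_aL=\pa_xB_a+[B_a,L],\qquad B_a:=(A_a)_++\theta_a.
\end{equation}

b) The map $a\mapsto\pa_a$ is linear and injective, and $\pa_\Lambda=\pa_x$. The
derivations $\pa_a$ pairwise commute, and $[\pa_a-B_a,\pa_b-B_b]=0$ for all $a$
and $b$.
\end{theorem}

We say that $V$ is {\em basic} if there is a $\CC[z^{\pm1}]$-linear isomorphism
of Lie algebras $\LL\cong\g[z,z^{-1}]$ that takes $\fp$ to $\g[z]$, $\fr$ to
$z^{-1}\g[z^{-1}]$, and $\fn$ into $\g$. If $\g$ is simply laced and $\sigma$ is
inner, then every module of level one is basic. Let $\res$ denote the coefficient
of $z^{-1}$.

\begin{theorem}\label{thm:ham}
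If $V$ is basic, then $\R$ carries a local Poisson bracket for which $\pa_a$ is
the Hamiltonian derivation of $\cH_a=\int\res(a|h)\,dx$. The functionals $\cH_a$
are in involution.
\end{theorem}

\subsection{Hirota bilinear equations}
Let $\omega$ be the highest weight of $V$, and let $\{x_i\}$ and $\{x^i\}$ be
dual bases of $\widehat\LL$ consisting of weight vectors. The {\em Kac--Wakimoto
hierarchy} is the equation
\begin{equation}\label{hbe}
\sum_i x_iv\otimes x^iv=(\omega,\omega)\,v\otimes v,\qquad v\in V(\CC).
\end{equation}
To write it in terms of functions, choose a homogeneous basis $a_1,a_2,\dots$ of
$\fs_{>0}$. Let $T$ be the space of functionals in the graded dual of $V$ that
vanish on $\fs_{<0}V$. The vector $v$ is equivalent to the collection of formal
power series
\[
\tau_\eta(\mathbf t)=\eta\big(e^{\sum_it_ia_i}v\big)\in\CC[\![t_1,t_2,\dots]\!],
\qquad\eta\in T.
\]
In a vertex operator realization these are the usual components of the
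tau-function, and \eqref{hbe} is the system of Hirota bilinear equations of
\cite{KW}. Let $\eta_0\in T$ be the coefficient of $v_0$ in the weight
decomposition, and put $\tau_0=\tau_{\eta_0}$. By a {\em tau-function} we mean a
solution $\tau=(\tau_\eta)$ of \eqref{hbe} for which $\tau_0$ is invertible.

Let $\A$ be the algebra of functions on the set of tau-functions generated by the
Taylor coefficients of the series
\begin{equation}\label{generators}
\frac{\tau_\eta}{\tau_0}\quad(\eta\in T),\qquad
\frac{\pa^2\log\tau_0}{\pa t_i\,\pa t_k}\quad(i,k\ge1).
\end{equation}
In other words, $\A$ consists of the differential polynomials in
\eqref{generators}, modulo the relations that follow from the Hirota equations.

Write $\Lambda=\sum c_ia_i$, and let $\pa_x$ act on $\CC[\![\mathbf t]\!]$ as
$\sum c_i\,\pa/\pa t_i$. A {\em solution of the Lax equations} is an element of
$\CC[\![\mathbf t]\!]^n$ that satisfies \eqref{lax} for every $a=a_i$, with
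$\pa/\pa t_i$ in place of $\pa_{a_i}$. The main result of the paper is the
following.

\begin{theorem}\label{thm:main}
a) The derivatives $\pa/\pa t_i$ induce derivations of $\A$, and there is an
isomorphism $\A\cong\R$ that takes them to $\pa_{a_i}$. It is given by
\begin{equation}\label{tau-formulas}
\frac{\tau_\eta}{\tau_0}=\eta(\Phi^{-1}v_0),\qquad
\frac{\pa^2\log\tau_0}{\pa t_i\,\pa t_k}=\eta_0\big(A_{a_i}(A_{a_k})_-\,v_0\big).
\end{equation}

b) This isomorphism induces a bijection between the solutions of the Lax
equations and the tau-functions, taken up to factors $b_0\,e^{\sum b_it_i}$ with
constant $b_0\neq0$ and $b_i$.

c) If $a\in\fs_{>0}$ is not regular, then $\A$ is not finitely generated as a
differential algebra with respect to $\pa_a$.
\end{theorem}

Thus the general tau-function depends on $n$ arbitrary power series in one
variable. By part c), the regular elements are the only ones that can serve as
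the space derivative. The Appendix contains examples.

\section{Projections}

This section attaches to $\Lambda$ a chain of subalgebras of $\LL$. Each of them
comes with a grading and with two projections, which are used in the proof of
Theorem \ref{thm:canonical}.

\subsection{Centralizers and gradings}\label{sec:gradings}
Write $\Lambda=\Lambda_1+\dots+\Lambda_r$ with $\Lambda_j\in\fs_{d_j}$ and
$d_1>\dots>d_r>0$. Let $\Delta^j$ be the set of roots that vanish on
$\Lambda_1,\dots,\Lambda_j$, and let $\LL^j$ be the centralizer of these elements
in $\LL$. Since $\Lambda$ is regular, we get a chain
\[
\LL=\LL^0\supset\LL^1\supset\dots\supset\LL^r=\fs,\qquad
\LL^{j-1}=\LL^j\oplus\fm^j.
\]
Here $\fm^j$ consists of the elements of $\LL$ with values in the sum of the root
spaces $\g_\alpha$, $\alpha\in\Delta^{j-1}\setminus\Delta^j$. The operator
$\ad\Lambda_j$ vanishes on $\LL^j$ and is invertible on $\fm^j$. The elements
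$\Lambda_1,\dots,\Lambda_{j-1}$ are central in $\LL^{j-1}$.

The automorphism $\sigma$ and the maximal compact subgroup of $\exp\ad\h$
generate a compact group, which lies in a maximal compact subgroup of
$\operatorname{Aut}\g$. The corresponding compact real form gives an antilinear
anti-involution $*$ of $\g$ that commutes with $\sigma$, preserves $\h$,
exchanges $\g_\alpha$ and $\g_{-\alpha}$, and satisfies $(X|X^*)>0$ for
$X\neq0$. Put $(X\zeta^k)^*=X^*\zeta^{-k}$. Then $(X,Y^*)$ is a positive definite
Hermitian form on $\LL$, the adjoint of $\ad X$ is $\ad X^*$, and every $\LL^j$
is $*$-stable. The word ``orthogonal'' will always refer to Hermitian forms.

Each $\LL^j_0$ is the complexification of a compact Lie algebra. Extending
maximal commutative subalgebras successively, we obtain $*$-stable Cartan
subalgebras $\ft^j\subset\LL^j_0$ with
$\ft^r\subset\dots\subset\ft^0=:\ft$. Choose a basis $y_1,y_2,\dots$ of $\ft$
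with $y_i^*=y_i$ such that each $\ft^j$ is spanned by an initial segment, and put
\[
\rho_j=\sum_{y_i\in\ft^j}s^i\,y_i .
\]
We take $s>0$ so small that, for every weight $\beta$ of $\ft$ in $\g$ and every
$j$, we have $|\beta(\rho_j)|<1$ and $\beta(\rho_j)$ has the sign of the first
non-zero $\beta(y_i)$ with $y_i\in\ft^j$, if there is one.

The eigenvalues of $D+\ad\rho_j$ will be called {\em $j$-degrees}, and
$\mathfrak a[e]$ will denote the part of $j$-degree $e$ of a subspace
$\mathfrak a$. The $j$-degrees form a discrete set of real numbers, and the
eigenspaces are finite dimensional. The word ``degree'' alone refers to $D$. We
also grade $V$ by $D+\rho_j$, shifted so that $v_0$ has $j$-degree $0$.

Now define $\fu$ to be the span of the elements of negative $0$-degree. Then
$\LL=\fu\oplus\ft\oplus\fu^*$ is the triangular decomposition used in Section
\ref{sec:lax_op}. Put $\fu^j=\fu\cap\LL^j$. The choice of $s$ gives the following
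properties.
\begin{itemize}
\item[(i)] The elements of negative $j$-degree lie in $\fu$, and those of
positive $j$-degree lie in $\fu^*$. The elements of $j$-degree $0$ form the
centralizer of $\ft^j$ in $\LL_0$.
\item[(ii)] We have $\LL^j=\fu^j\oplus\ft^j\oplus(\fu^j)^*$, and this is the
decomposition according to the sign of the $j$-degree.
\item[(iii)] For $j\ge1$ the element $\Lambda_j$ has $j$-degree $d_j$, and all
$j$-degrees in $\LL_{<d_j}$ are smaller than $d_j$.
\end{itemize}

\subsection{The projections $\pi_j$ and $\nu_j$}
Put $\fp^j=\fp\cap\LL^j$ and $\fn^j=\fn\cap\LL^j$. By (ii) we have
$\fp^j=\fn^j\oplus\ft^j\oplus(\fu^j)^*$. Let $\fr^j$ be the orthogonal complement
of $\fp^j$ in $\LL^j$, and let
\[
\pi_j:\LL^j\to\fr^j
\]
be the orthogonal projection. We have $\fr^0=\fr$, but in general $\fr^j$ is not
contained in $\fr^{j-1}$. Since $\fp^j$ is a subalgebra, $\fr^j$ is stable under
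$\ad(\fp^j)^*$. In particular, it is an ideal of $\fu^j=\fn^j\oplus\fr^j$, and the
corresponding groups satisfy $U^j=N^j\ltimes R^j$. All these subspaces are stable
under $D$ and $\ad\ft^j$, so they are graded by the $i$-degree for every
$i\ge j$.

If $Y\in\fs_{<0}$ is homogeneous and non-zero, then $[Y^*,Y]$ acts on $V$ as a
positive scalar, so $Yv_0\neq0$. Therefore
\begin{equation}\label{last-step}
\fn^r=0,\qquad \fu^r=\fr^r=\fs_{<0},\qquad U^r=H.
\end{equation}

We can rescale the Chevalley generators of $\widehat\LL$ so that $e_i^*=f_i$. By
\cite[Theorem 11.7]{Kac}, the module $V$ has a positive definite Hermitian form
$\langle\ ,\ \rangle$ for which $X^*$ is adjoint to $X$. We normalize it so that
$\eta_0=\langle\,\cdot\,,v_0\rangle$. The map $Y\mapsto Yv_0$ is injective on
$\fr^j$. Hence we can define
\[
\nu_j:V\to\fr^j
\]
by requiring $\nu_j(v)v_0$ to be the orthogonal projection of $v$ to $\fr^jv_0$.
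This map preserves degrees and $j$-degrees, and it extends to a $C$-linear map
$V(C)\to\fr^j(C)$.

\begin{lemma}\label{le:nu}
a) If $Y\in\fr^j[-k]\otimes C$ and $v\in V(C)$, then
\[
\nu_j(Yv)=\eta_0(v)\,Y+\text{terms of $j$-degree}<-k .
\]

b) If $\eta_0(v)=1$, then there is a unique $g\in R^j(C)$ with $\nu_j(gv)=0$. Its
coordinates are polynomials in the coordinates of $v$.

c) The kernel of $\nu_j$ is stable under $N^j(C)$.
\end{lemma}
\begin{proof}
a) We may assume that $C=\CC$ and $v\in V$. Let $Y'\in\fr^j[-k']$ with $k'\le k$.
By (ii), the commutator $P=[(Y')^*,Y]$, computed in $\widehat\LL$, lies in
$\fu^j\oplus\ft^j\oplus\CC K$. Hence $\eta_0\circ P$ is a multiple of $\eta_0$.
Since $\eta_0\circ Y=0$, we get
\[
\langle Yv,Y'v_0\rangle=\eta_0(Pv)=\eta_0(v)\,\eta_0(Pv_0)
=\eta_0(v)\,\langle Yv_0,Y'v_0\rangle .
\]

b) Let $-k_1>-k_2>\cdots$ be the $j$-degrees that occur in $\fr^j$. Every element
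of $R^j(C)$ is uniquely a product $g=\cdots e^{Y_2}e^{Y_1}$ with
$Y_i\in\fr^j[-k_i]\otimes C$. By a), the component of $\nu_j(gv)$ of $j$-degree
$-k_i$ is the sum of $Y_i$ and a polynomial in $v,Y_1,\dots,Y_{i-1}$. This
determines the $Y_i$ recursively.

c) Let $X\in(\fn^j)^*$ and $Y\in\fr^j$. Then $Xv_0=0$, $[X,Y]\in\fr^j$, and
$(DX,Y)=0$. Hence $XYv_0\in\fr^jv_0$. It follows that $\fn^j$ preserves the
orthogonal complement of $\fr^jv_0$.
\end{proof}

\section{Existence of the canonical form}

Here we prove Proposition \ref{prop:dress} and Theorem \ref{thm:canonical}.
Throughout the section $(C,\pa)$ is a differential algebra. Put
\[
\cO^j(C)=U^j(C)*\big(\Lambda+\fu^j(C)\big),\qquad
\M^j(C)=\cO^j(C)\cap\fp(C).
\]
The set $\cO^j(C)$ is stable under addition of $\fu^j(C)$. Thus $\M^0=\M$, and
every element of $\cO^j(C)$ is uniquely a sum $L+Y$ with $L\in\M^j(C)$ and
$Y\in\fr^j(C)$. For $j\ge1$, every element of $\cO^j(C)$ has the form
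\begin{equation}\label{leading}
\Lambda_1+\dots+\Lambda_j+\text{terms of degree}<d_j .
\end{equation}

\subsection{Proof of Proposition \ref{prop:dress}}

\begin{lemma}\label{le:block}
Let $1\le j\le r$.

a) We have $\cO^{j-1}(C)=U^{j-1}(C)*\cO^j(C)$.

b) If $g\in U^{j-1}(C)$ and both $L$ and $g*L$ belong to $\cO^j(C)$, then
$g\in U^j(C)$.
\end{lemma}
\begin{proof}
a) The orthogonal projection of $\fu^{j-1}$ to $\LL^j$ is orthogonal to
$\ft^j\oplus(\fu^j)^*$. Hence $\fu^{j-1}=\fu^j\oplus(\fu\cap\fm^j)$. Let
$Y\in\fu^{j-1}(C)$, and let $Y_k$, of degree $k\le0$, be the leading term of its
$\fm^j$-component. Choose $Q\in\fm^j_{k-d_j}\otimes C$ with $[\Lambda_j,Q]=Y_k$.
Then
\[
e^Q*(\Lambda+Y)=\Lambda+Y-Y_k+\text{terms of degree}<k .
\]
By iterating we remove the $\fm^j$-component of $Y$.

b) Write $g=e^X$, and let $X_k$ be the leading term of $X$. If $k=0$, then the
terms of degree $d_j$ in \eqref{leading} give $e^{\ad X_0}\Lambda_j=\Lambda_j$.
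Since $\ad X_0$ is nilpotent, $[X_0,\Lambda_j]=0$. If $k<0$, then the term of
degree $d_j+k$ in $g*L-L$ is $[X_k,\Lambda_j]$. It lies both in $\fm^j(C)$ and in
$\LL^j(C)$, so it vanishes again. In both cases $X_k\in\fu^j(C)$. We replace $g$
by $e^{-X_k}g$ and continue.
\end{proof}

By \eqref{last-step} we have $\cO^r(C)=\Lambda+\fs_{<0}(C)$ and $U^r=H$. Applying
the lemma for $j=1,\dots,r$ gives Proposition \ref{prop:dress}.

\subsection{The linearized equations}\label{sec:linear}
Fix $j$ with $1\le j\le r$. In this subsection and the next one, square brackets
after a subspace refer to the $j$-degree. By (i) we have
\[
\fr^{j-1}=\fz\oplus\fq,\qquad \fz=\fr^{j-1}[0],\qquad
\fq=\bigoplus_{e<0}\fr^{j-1}[e].
\]
The subalgebra $\fz$ is finite dimensional and nilpotent, so $Z=\exp\fz$ is an
affine space. If $\dim V_0=1$, then $\LL_0\subset\fp$ and $\fz=0$. For
$\xi\in Z(\CC)$ define a linear map
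\[
F_\xi:\fq\oplus\fr^j\to\fr^j\oplus\fr^{j-1},\qquad
F_\xi(X,Y)=\Big(\nu_j(X\xi^{-1}v_0),\ \pi_{j-1}\Ad_\xi([X,\Lambda_j]+Y)\Big).
\]
It maps $\fq[-k]\oplus\fr^j[d_j-k]$ to $\fr^j[-k]\oplus\fr^{j-1}[d_j-k]$. We say
that these two finite dimensional spaces have {\em depth} $k$. All depths are
positive.

\begin{lemma}\label{le:F}
For every $\xi\in Z(\CC)$ the map $F_\xi$ is surjective, and
\[
\dim\fz+\dim\ker F_\xi=\frac{d_j}{m}\,|\Delta^{j-1}\setminus\Delta^j| .
\]
\end{lemma}
\begin{proof}
We first show that $[\fn^j,\fz]=0$. Let $X\in\fn^j[e]$ and $W\in\fz$. Since
$X\in\fp^{j-1}$, the element $[X^*,W]$ lies in $\fr^{j-1}$. It has positive
$j$-degree, so it is zero. The element $[X^*,X]$ lies in $\ft^j$, so it commutes
with $W$. Hence $[X^*,[X,W]]=0$, and the positivity of the Hermitian form gives
$[X,W]=0$.

Put $\fp_\xi=\Ad_\xi^{-1}\fp^{j-1}$. This subalgebra is the kernel of
$\pi_{j-1}\Ad_\xi$. Since $\Ad_\xi$ preserves $\fr^{j-1}$ and the $j$-degrees, we
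have a graded decomposition
\begin{equation}\label{decomp}
\LL^{j-1}=\fp_\xi\oplus\fz\oplus\fq .
\end{equation}
The subalgebra $\fp_\xi$ contains all elements of $\LL^{j-1}$ of positive
$j$-degree, in particular $\Lambda_j$ and $[\fz,\Lambda_j]$. It also contains
$\ft^j$ and $\fn^j$, because they commute with $\fz$. Thus $\fp^j\subset\fp_\xi$,
and
\[
\fm^j=[\LL^{j-1},\Lambda_j]\subset\fp_\xi+[\fq,\Lambda_j],\qquad
\LL^j\subset\fp_\xi+\fr^j .
\]
This proves that the second component of $F_\xi$ is surjective.

Now let $Y'\in\fr^j[-k]$. By \eqref{decomp} we can write $Y'=P+X$ with
$P\in\fp_\xi[-k]$ and $X\in\fq[-k]$. Then
$[X,\Lambda_j]=-[P,\Lambda_j]\in\fp_\xi$. Moreover, $\Ad_\xi P\in\fn$, so
$X\xi^{-1}v_0=Y'\xi^{-1}v_0$. This vector has $j$-degree $-k$, and Lemma
\ref{le:nu}, a) shows that $\nu_j$ maps it to $Y'$. Hence $F_\xi(X,0)=(Y',0)$,
and $F_\xi$ is surjective.

To count dimensions, put $\mu(e)=\dim\fr^{j-1}[e]-\dim\fr^j[e]$. Then $\mu(e)=0$
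for $e>0$. The part of depth $k$ of $\ker F_\xi$ has dimension
$\mu(-k)-\mu(d_j-k)$, and for $k=0$ the same expression equals $\dim\fz$. The sum
of these numbers over $0\le k\le k_0$ is
\[
c=\sum_{-k_0\le e<d_j-k_0}\mu(e).
\]
Since $\fn$ is finite dimensional, $\mu(e)=\dim\fm^j[e]$ for $e\ll0$. The
function $\dim\fm^j[e]$ has period $d_j$, because $\ad\Lambda_j$ is invertible on
$\fm^j$. In particular, $c$ is independent of $k_0$ when $k_0$ is large. On the
other hand, $\fm^j$ is a free graded $\CC[\zeta^{\pm m}]$-module of rank
$|\Delta^{j-1}\setminus\Delta^j|$. Summing $\dim\fm^j[e]$ over a half-open
interval of length $md_j$ in two ways, we get
$mc=d_j\,|\Delta^{j-1}\setminus\Delta^j|$.
\end{proof}

In each depth, $F_\xi$ is a matrix with entries in the polynomial ring $\CC[Z]$.
By Lemma \ref{le:F} it defines a surjection of free $\CC[Z]$-modules, so its
kernel is projective. Finitely generated projective modules over a polynomial
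ring over a field are free, by the Quillen--Suslin theorem \cite{Q,Su}. Hence
there are a vector space $\fe$, graded by depth and of dimension
$\dim\ker F_\xi$, and a graded linear map
\[
G_\xi:\fq\oplus\fr^j\to\fe,
\]
polynomial in $\xi$, such that $(F_\xi,G_\xi)$ is invertible over $\CC[Z]$ in each
depth.

\begin{lemma}\label{le:solve}
Let $\xi\in Z(C)$, $f\in\fe\otimes C$, and $L\in\M^j(C)$. There is a unique pair
$(X,Y)\in\fq(C)\oplus\fr^j(C)$ such that
\begin{equation}\label{system}
\nu_j(e^{-X}\xi^{-1}v_0)=0,\qquad
\pi_{j-1}\big((\xi e^X)*(L+Y)\big)=0,\qquad G_\xi(X,Y)=f .
\end{equation}
Its coordinates are differential polynomials in $\xi$, $f$, and $L$, which do not
depend on $C$.
\end{lemma}
\begin{proof}
Let $(X_{(k)},Y_{(k)})$ be the component of $(X,Y)$ of depth $k$. The first two
left-hand sides in \eqref{system} form an element of
$\fr^j(C)\oplus\fr^{j-1}(C)$. We compute its component of depth $k$.

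For the first expression it is $-\nu_j(X_{(k)}\xi^{-1}v_0)$ plus terms that
involve only smaller depths. For the second expression we use
\[
(\xi e^X)*(L+Y)=\Ad_\xi\big(e^{\ad X}(L+Y)+\pa(e^X)e^{-X}\big)+\pa(\xi)\xi^{-1}.
\]
The terms $\Lambda_1,\dots,\Lambda_{j-1}$ of $L$ commute with $X$ and $\xi$, and
$\pi_{j-1}$ annihilates them. By \eqref{leading} and (iii), the rest of $L$ is
$\Lambda_j$ plus terms of $j$-degree less than $d_j$. The derivation $\pa$
preserves $j$-degrees, while $d_j>0$. Therefore the component of $j$-degree
$d_j-k$ of the second expression is
$\pi_{j-1}\Ad_\xi([X_{(k)},\Lambda_j]+Y_{(k)})$ plus a differential polynomial in
$\xi$, $L$, and the components of smaller depth.

Consequently, \eqref{system} prescribes the value of $(F_\xi,G_\xi)$ on
$(X_{(k)},Y_{(k)})$ in terms of the data and the components of smaller depth. The
lemma follows by induction on $k$.
\end{proof}

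\subsection{Proof of Theorem \ref{thm:canonical}}
Put $n_j=\frac1m\sum_{\alpha\in\Delta^j}\deg_\zeta\alpha(\Lambda)$. We prove by
descending induction on $j$ that there are maps $L^j:C^{n_j}\to\M^j(C)$, natural
in the differential algebra $C$, such that
\begin{equation}\label{claim}
N^j(C)\times C^{n_j}\to\M^j(C),\qquad(g,f)\mapsto g*L^j(f),
\end{equation}
is a bijection. For $j=0$ this is the theorem, with $L(u)$ the value of $L^0$ at
$u\in\R^n$. For $j=r$ we have $\M^r(C)=\{\Lambda\}$ and $N^r=1$ by
\eqref{last-step}.

Suppose that $L^j$ is given and that $j\ge1$. Consider the set
\[
\cP=\{(\Psi,L')\in U^{j-1}(C)\times\cO^j(C)\ |\ \Psi*L'\in\fp(C)\}.
\]
The group $\Gamma=N^{j-1}(C)\times U^j(C)$ acts on it by
\[
(g_1,g_2)\cdot(\Psi,L')=(g_1\Psi g_2^{-1},\,g_2*L').
\]
By Lemma \ref{le:block}, the map $(\Psi,L')\mapsto\Psi*L'$ identifies
$\cP/U^j(C)$ with $\M^{j-1}(C)$, equivariantly with respect to $N^{j-1}(C)$. We
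now construct a cross-section for $\Gamma$ in two stages. Note that $\Gamma$ is
the semidirect product of the normal subgroup
$\Gamma_0=N^{j-1}(C)\times R^j(C)$ and the diagonally embedded subgroup $N^j(C)$.

Put
\[
\cQ=\{(\Psi,L')\in\cP\ |\ \Psi\in R^{j-1}(C),\ \nu_j(\Psi^{-1}v_0)=0\}.
\]
An element $(g_1,g_2)\in\Gamma$ replaces the vector $\Psi^{-1}v_0$ by
$g_2\Psi^{-1}v_0$. Hence every point of $\cP$ is moved into $\cQ$ by exactly one
element of $\Gamma_0$. Indeed, $g_2$ is determined by Lemma \ref{le:nu}, b), and
then $g_1$ is determined by $U^{j-1}=N^{j-1}\ltimes R^{j-1}$.

By Lemma \ref{le:nu}, c), the diagonal subgroup $N^j(C)$ preserves $\cQ$. Write
$L'=L+Y$ with $L\in\M^j(C)$ and $Y\in\fr^j(C)$. For $g\in N^j(C)$ we have
$g*L'=g*L+gYg^{-1}$, so the map
\[
\cQ\to\M^j(C),\qquad(\Psi,L+Y)\mapsto L,
\]
is $N^j(C)$-equivariant. Let $\cS\subset\cQ$ be the preimage of $L^j(C^{n_j})$.
By \eqref{claim}, every point of $\cQ$ is moved into $\cS$ by exactly one element
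of $N^j(C)$. Combining the two stages, we find that $\Gamma\times\cS\to\cP$ is a
bijection. After dividing by $U^j(C)$ we get a bijection
\[
N^{j-1}(C)\times\cS\to\M^{j-1}(C),\qquad
\big(g,(\Psi,L')\big)\mapsto g*(\Psi*L').
\]

It remains to parametrize $\cS$. Every $\Psi\in R^{j-1}(C)$ is uniquely a product
$\xi e^X$ with $\xi\in Z(C)$ and $X\in\fq(C)$, and $\cQ$ is defined by the first
two equations in \eqref{system}. Lemma \ref{le:solve} therefore gives a natural
bijection
\[
\cS\cong Z(C)\times(\fe\otimes C)\times C^{n_j}.
\]
For $\alpha\in\Delta^{j-1}\setminus\Delta^j$ we have
$\deg_\zeta\alpha(\Lambda)=d_j$. By Lemma \ref{le:F}, the right-hand side is thus
$C^{n_{j-1}}$. This completes the induction.\qed

\section{Hirota bilinear equations and Lax operators}\label{sec:hirota}

We now describe the homomorphisms from $\A$ to an arbitrary algebra. Comparing
the answer with Theorem \ref{thm:canonical} will give parts a) and c) of Theorem
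\ref{thm:main}.

\subsection{The orbit of the highest weight vector}
For vectors in $V$, the solutions of \eqref{hbe} were found by Peterson and Kac
\cite{PK}. We need the following version for the completion.

\begin{lemma}\label{le:orbit}
The map $g\mapsto gv_0$ is a bijection from $R(\CC)$ to the set of solutions $v$
of \eqref{hbe} with $\eta_0(v)=1$. Its inverse is polynomial.
\end{lemma}
\begin{proof}
The operator $\sum x_i\otimes x^i$ commutes with the action of $\widehat\LL$ on
$V\otimes V$ and preserves the weight spaces, which are finite dimensional. Hence
$R(\CC)$ permutes the solutions. The vector $v_0$ is a solution. By Lemma
\ref{le:nu}, b) with $j=0$, it suffices to show that a solution with
$\eta_0(v)=1$ and $\nu_0(v)=0$ is equal to $v_0$.

Suppose that it is not, and let $v_\mu$ be a non-zero weight component of $v-v_0$
of maximal $0$-degree. The component of $v\otimes v$ of weight $\omega+\mu$ is
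$v_0\otimes v_\mu+v_\mu\otimes v_0$. Applying $\eta_0\otimes1$ to the
corresponding component of \eqref{hbe}, we get
\[
(\omega,\omega-\mu)\,v_\mu\in\fu v_0=\fr v_0 .
\]
The weight $\omega-\mu$ is a sum of simple roots, at least one of which is not
orthogonal to $\omega$. Thus $(\omega,\omega-\mu)>0$. This is a contradiction,
because $v_\mu$ is orthogonal to $\fr v_0$.
\end{proof}

Let $\B$ be the ring of polynomial functions on $R(\CC)$. We identify
$\Hom(\B,C)$ with $R(C)v_0=U(C)v_0$. The stabilizer of $v_0$ in $U(C)$ is $N(C)$.
As a module over the Heisenberg algebra, $V$ is a direct sum of Fock spaces
\cite[Lemma 9.13]{Kac}. Hence the Taylor coefficients of the series $\tau_\eta$
span the graded dual of $V$, and by Lemma \ref{le:orbit} they generate $\B$. It
follows that $\B$ is generated by $\A$ and the functions $p_i=\eta_0(a_iv)$,
which are the first derivatives of $\log\tau_0$ at $\mathbf t=0$.

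An element $e^Y\in H(C)$ multiplies every $\tau_\eta$ by
$\exp\big(\kappa\sum_it_i(Da_i,Y)\big)$. So it does not change the values of the
functions in $\A$, and $H(C)$ acts simply transitively, by translations, on the
sequences $(p_i)$. Therefore the $p_i$ are algebraically independent over $\A$,
the group $H(C)$ acts freely on $U(C)v_0$, and
\begin{equation}\label{points}
\Hom(\A,C)=H(C)\backslash U(C)v_0 .
\end{equation}
We also note the infinitesimal form of the freeness:
\begin{equation}\label{free}
\fp(C)\cap\Psi\,\fs_{<0}(C)\,\Psi^{-1}=0\qquad\text{for all }\Psi\in U(C).
\end{equation}
Indeed, if $\Psi Y\Psi^{-1}$ lies in this intersection, then it lies in $\fn(C)$.
So $Y$ annihilates $v=\Psi^{-1}v_0$, and $\kappa(Da_i,Y)=\eta_0(a_iYv)=0$ for all
$i$.

\subsection{The derivations of $\A$}
Let $a\in\fs_{>0}$ and $v=gv_0$ with $g\in R(C)$. Then
\[
av-\eta_0(av)\,v=g\,(g^{-1}ag)_-\,v_0 .
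\]
Hence the formula $\pa_av=av-\eta_0(av)v$ defines a polynomial vector field on
$R(\CC)$, that is, a derivation $\pa_a$ of $\B$. It depends linearly on $a$.
Applying it to the Taylor coefficients of $\tau_\eta$, we find
\[
\pa_{a_i}\tau_\eta=\frac{\pa\tau_\eta}{\pa t_i}-p_i\,\tau_\eta .
\]
Thus $\pa_{a_i}$ acts on the series \eqref{generators} as $\pa/\pa t_i$. In
particular, the derivations $\pa_a$ preserve $\A$ and commute on it. In Section
\ref{sec:flows} we will see that they are the derivations of Theorem
\ref{thm:lax}. From now on, $\varepsilon$ denotes a constant with
$\varepsilon^2=0$.

\begin{lemma}\label{le:criterion}
Let $\varphi:\A\to C$ be the homomorphism that corresponds to $v=\Psi^{-1}v_0$,
where $\Psi\in U(C)$. Let $\delta$ be a derivation of $C$, and let
$a\in\fs_{>0}$. Then $\delta\circ\varphi=\varphi\circ\pa_a$ if and only if there
is $Y\in\fs_{<0}(C)$ such that
\[
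\Psi(a+Y)\Psi^{-1}+\delta(\Psi)\Psi^{-1}\in\fp(C).
\]
Such an element $Y$ is unique.
\end{lemma}
\begin{proof}
The homomorphisms $\varphi+\varepsilon\,\delta\circ\varphi$ and
$\varphi+\varepsilon\,\varphi\circ\pa_a$ from $\A$ to $C[\varepsilon]$ correspond
to the vectors $v+\varepsilon\,\delta v$ and $v+\varepsilon(av-\eta_0(av)v)$. By
\eqref{points} they are equal if and only if these vectors differ by an element
of $H(C[\varepsilon])$. Since the action is free, this element must have the form
$e^{\varepsilon Y}$. The condition is therefore
\[
(a+Y)v-\delta v\in Cv ,
\]
the coefficient of $v$ being automatically equal to $\eta_0(av)$. After applying
$\Psi$, it says that $\Psi(a+Y)\Psi^{-1}+\delta(\Psi)\Psi^{-1}$ maps $v_0$ into
$Cv_0$. This is the stated condition. Uniqueness follows from \eqref{free}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, a) and c)}\label{sec:ac}
Let $(C,\pa)$ be a differential algebra. By \eqref{points} and Lemma
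\ref{le:criterion}, the homomorphisms of differential algebras
$(\A,\pa_\Lambda)\to(C,\pa)$ correspond to the double cosets $N(C)\Psi H(C)$ such
that $\Psi*(\Lambda+Y)\in\fp(C)$ for some $Y\in\fs_{<0}(C)$. By Proposition
\ref{prop:dress}, the map $\Psi\mapsto\Psi*(\Lambda+Y)$ identifies the set of
these double cosets with $N(C)\backslash\M(C)$. By Theorem \ref{thm:canonical}
the latter is $C^n$, which is also the set of homomorphisms of differential
algebras $(\R,\pa_x)\to(C,\pa)$.

All these bijections are natural in $C$. By Yoneda's lemma they come from an
isomorphism $(\A,\pa_\Lambda)\cong(\R,\pa_x)$, and this isomorphism corresponds
to the vector $v=\Phi^{-1}v_0$. We use it to identify $\A$ with $\R$. The first
formula in \eqref{tau-formulas} is now clear. For the second one, note that
$\eta_0\circ\Phi=\eta_0$, and that the operator $\Phi a\Phi^{-1}$ on $V(\R)$
differs from $A_a$ by a scalar. Hence $\Phi a_kv=p_kv_0+(A_{a_k})_-v_0$, and
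\[
\eta_0(a_ia_kv)-p_ip_k=\eta_0\big(A_{a_i}(A_{a_k})_-v_0\big).
\]
This proves a), up to the identification of the derivations made in Section
\ref{sec:flows}.

To prove c), let $Y\in\fu$, and let $\varphi_Y:\A\to\CC[\varepsilon]$ correspond
to $e^{\varepsilon Y}v_0$. The map $Y\mapsto\varphi_Y-\varphi_0$ is linear, and
by \eqref{points} it vanishes only if $Y\in\fs_{<0}+\fn$. By Lemma
\ref{le:criterion} with $\delta=0$,
\begin{equation}\label{tangent}
\varphi_Y\circ\pa_a=0\quad\Longleftrightarrow\quad[a,Y]\in\fp+\fs_{<0}.
\end{equation}
If $a$ is not regular, then its centralizer in $\fu$ is infinite dimensional
modulo $\fs_{<0}+\fn$. So the maps $\varphi_Y-\varphi_0$ with
$\varphi_Y\circ\pa_a=0$ form an infinite dimensional space. If $\A$ were
generated by finitely many elements and their $\pa_a$-derivatives, then such a
map would be determined by its values on these finitely many elements. This is a
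contradiction.\qed

\section{Existence and commutativity of the flows}\label{sec:flows}

In this section the derivations of $\A=\R$ are shown to satisfy the Lax
equations. We obtain Theorem \ref{thm:lax} and the remaining part of Theorem
\ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:lax}}

\begin{lemma}\label{le:unique}
Let $\varphi:\R\to C$ be a homomorphism of differential algebras, and let
$\delta:\R\to C$ be a derivation along $\varphi$ with
$\delta\circ\pa_x=\pa\circ\delta$. If $\theta\in\fn(C)$ and
$\delta L(u)=\pa\theta+[\theta,\varphi L(u)]$, then $\delta=0$ and $\theta=0$.
\end{lemma}
\begin{proof}
The equation says that
$L(\varphi u+\varepsilon\,\delta u)=e^{\varepsilon\theta}*L(\varphi u)$. Apply
Theorem \ref{thm:canonical} to $C[\varepsilon]$.
\end{proof}

The lemma gives the uniqueness in part a). For the existence, apply Lemma
\ref{le:criterion} to the identity map of $\R$ and to $\delta=\pa_a$. We get a
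unique $h_a\in\fs_{<0}(\R)$ such that
\[
B_a:=\Phi(a+h_a)\Phi^{-1}+\pa_a(\Phi)\Phi^{-1}\in\fp(\R).
\]
In particular, $h_\Lambda=h$ and $B_\Lambda=L$. Since $B_a-A_a\in\fu(\R)$, the
difference $\theta_a=B_a-(A_a)_+$ belongs to $\fn(\R)$. We know that $\pa_a$ and
$\pa_b$ commute, so
\[
[\pa_a-B_a,\pa_b-B_b]=\Phi\,(\pa_bh_a-\pa_ah_b)\,\Phi^{-1}.
\]
The left-hand side lies in $\fp(\R)$. By \eqref{free} both sides vanish, and in
particular
\begin{equation}\label{closed}
\pa_ah_b=\pa_bh_a .
\end{equation}
For $b=\Lambda$ the vanishing of the left-hand side is the Lax equation
\eqref{lax}.

Finally, let $a\neq0$. There are homogeneous elements $Y$ of arbitrarily negative
degree with $[a,Y]\neq0$. Such a commutator is orthogonal to $\fs$, and if the
degree is negative enough, then it is also orthogonal to $\fp$. By
\eqref{tangent} we get $\pa_a\neq0$.\qed

\subsection{Proof of Theorem \ref{thm:main}, b)}
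An element of $\CC[\![\mathbf t]\!]^n$ is the same as a homomorphism of
differential algebras $\varphi:\R\to\CC[\![\mathbf t]\!]$. It solves the Lax
equations if and only if $\frac{\pa}{\pa t_i}\circ\varphi$ and
$\varphi\circ\pa_{a_i}$ agree on $L(u)$ for all $i$. By Lemma \ref{le:unique}
this means that they agree on $\R$. By Taylor's formula, evaluation at
$\mathbf t=0$ is a bijection from the set of such $\varphi$ to
$\Hom(\R,\CC)=\Hom(\A,\CC)$. By Lemma \ref{le:orbit} and \eqref{points}, the
latter is the set of tau-functions modulo the factors $b_0\,e^{\sum b_it_i}$.\qed

\section{The Hamiltonian structure}

Suppose that $V$ is basic, and identify $\LL$ with $\g[z,z^{-1}]$. To prove
Theorem \ref{thm:ham} we adapt the construction of the first Poisson bracket in
\cite{DS}. By a local Poisson bracket we mean a Poisson vertex algebra structure
\cite{BDK}.

\subsection{The bracket}
The pairing $\res(X|Y)$ vanishes on $\fp$ and on $\fr$, and it puts these
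subalgebras in duality. The functions $\ell_X(L)=\res(X|L)$, $X\in\fr$, generate
the polynomial functions on $\fp$, and
\begin{equation}\label{bracket}
\{\ell_X,\ell_Y\}=\ell_{[X,Y]}
\end{equation}
is the Lie--Poisson bracket.

The set $M=\M(\CC)$ is the preimage, under $\fp\to\fp/\fn=\LL/\fu$, of an orbit
of a unipotent algebraic group acting on the finite dimensional space
$\LL_{\le d_1}/\fu$. Such an orbit is closed and isomorphic to an affine space,
and the orbit map has a polynomial section. Hence $M$ is a closed subvariety
isomorphic to an affine space, and $\M(C)$ is its set of $C$-points. It is stable
under the coadjoint action $L\mapsto(gLg^{-1})_+$ of $R(\CC)$, so it is a Poisson
subvariety. Let $\V$ be the ring of differential polynomials in the coordinates
of $M$. We equip it with the local bracket
\[
\{f_1(L(x)),f_2(L(y))\}=\{f_1,f_2\}(L(x))\,\delta(x-y),\qquad f_1,f_2\in\CC[M].
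\]

By Theorem \ref{thm:canonical}, the tautological element of $\M(\V)$ has the form
$L=g*L(u)$ with $g\in N(\V)$ and $u\in\V^n$. This identifies $\R$ with the
subring of gauge invariant elements of $\V$. Gauge transformations preserve the
bracket. Indeed, let $C$ be a differential algebra, regarded as central in
$C\otimes\V$, and let $\gamma\in N(C)$. Then
\[
\ell_X(\gamma*L)=\ell_{\gamma^{-1}X\gamma}(L)+
\res\big(X\,|\,\pa(\gamma)\gamma^{-1}\big).
\]
The last term lies in $C$, and it vanishes for
$X\in[\fr,\fr]\subset z^{-2}\g[z^{-1}]$. So the relations \eqref{bracket} are
preserved. It follows that $\R$ is closed under the bracket.

\subsection{The Hamiltonians}
Put $\Psi=g\Phi$ and $A=\Psi a\Psi^{-1}$. Then $L=\Psi*(\Lambda+h)$ and
$\pa_xA=[L,A]$. Let $\delta$ be a derivation of $\V$ commuting with $\pa_x$, and
put $\Theta=\delta(\Psi)\Psi^{-1}$. We have
\[
\delta L=\Psi\,\delta(h)\,\Psi^{-1}+\pa_x\Theta+[\Theta,L],
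\]
and therefore
\[
\res(A_-|\delta L)=\res(A|\delta L)=\res(a|\delta h)+\pa_x\res(A|\Theta).
\]
Thus $A_-$ represents the variational derivative of $\cH_a$. By \eqref{bracket},
the Hamiltonian derivation $\delta_a=\{\cH_a,\cdot\}$ of $\V$ is given by
\[
\delta_aL=[L,A_-]_+=\pa_xA_++[A_+,L].
\]
Substituting $L=g*L(u)$ and $A_+=g(A_a)_+g^{-1}$, we get
\[
\delta_aL(u)=\pa_xB+[B,L(u)],\qquad B=(A_a)_+-g^{-1}\delta_a(g).
\]
Since $B-B_a\in\fn(\V)$, Lemma \ref{le:unique} shows that $\delta_a=\pa_a$ on
$\R$. Finally, \eqref{closed} gives
\[
\{\cH_a,\cH_b\}=\int\res(b|\pa_ah)\,dx=\int\pa_x\res(b|h_a)\,dx=0 .
\]
This proves Theorem \ref{thm:ham}.\qed

\section{Appendix}
We compute the number \eqref{n} of unknown functions for several classes, and we
write out one Lax pair. Degrees are measured in $z=\zeta^m$.

\subsection{Examples of type $D$}
Let $\g$ be of type $D_\ell$, so that $w$ is a signed permutation of the
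coordinates of $\h=\CC^\ell$. On a negative cycle of length $b$ let the
coordinates of $\Lambda$ be $c\,e^{\pi ik/b}z^{1/(2b)}$, and on a positive cycle
let them be $c\,e^{2\pi ik/b}z^{1/b}$. Here $0\le k<b$, and each cycle has its
own generic constant $c$. If no positive cycle has even length, then $\Lambda$ is
regular and
\[
n=4\sum_{1\le i<k\le\ell}\max(\delta_i,\delta_k),
\]
where $\delta_i$ is the degree of the $i$-th coordinate. If there are positive
cycles of even length, then one obtains a regular element by adding
$c'e^{4\pi ik/b}z^{2/b}$ on each of them.

The class studied in \cite{CM} has one positive cycle of length $\ell-2$ and two
negative cycles of length $1$. For odd $\ell\ge5$ one may take $c=0$ on the last
cycle, which gives $n=4\ell-4$.

\subsection{Examples of type $E$}
For the Fano orbifold lines of type $E$, the element $w$ is a Coxeter element of
the subdiagram obtained by deleting the branching node \cite{MST}. None of these
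classes is regular. Let $\Lambda$ be a generic sum of elements of degree $1/b$,
one from each component $A_{b-1}$ of the subdiagram. The same recipe applies to
the non-regular class $A_1+A_5$ of $E_6$, which fixes no non-zero vector of $\h$.
\[
\begin{array}{l|l|l}
w & \Delta^0\supset\Delta^1\supset\cdots & n\\ \hline
A_1+2A_2 & E_6\supset A_5\supset\varnothing & 42/2+30/3=31\\
A_1+A_2+A_3 & E_7\supset D_6\supset A_3\supset\varnothing & 66/2+48/3+12/4=52\\
A_1+A_2+A_4 & E_8\supset E_7\supset A_5\supset\varnothing & 114/2+96/3+30/5=95\\
A_1+A_5 & E_6\supset A_5\supset\varnothing & 42/2+30/6=26
\end{array}
\]

\subsection{Example of a Lax pair}
The smallest non-regular class in simply laced type is that of a transposition in
$S_4$. We work with $4\times4$ matrices modulo scalars, and we take $\fp=\g[z]$
and
\[
\tfrac1mD=z\pa_z+\ad\operatorname{diag}\big(\tfrac14,-\tfrac14,0,0\big),\qquad
\Lambda_1=zE_{44},\qquad\Lambda_2=E_{12}+zE_{21}.
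\]
Then $n=6+6/2=9$. The leading term $\Lambda_1$ commutes with the subalgebra
$\fn^1$ of $\fn$ spanned by $E_{21}$, $E_{23}$, and $E_{31}$. The two steps of
the induction give
\[
L=\begin{pmatrix}
0&1&0&q_1\\ z+u_1&0&u_2&q_2-q_1\\ u_3&0&0&q_3\\ r_1-r_2&r_2&r_3&z
\end{pmatrix},\qquad
B_{\Lambda_1}=\begin{pmatrix}
0&0&0&q_1\\ -q_1r_2&0&0&q_2\\ 0&0&0&q_3\\ r_1&r_2&r_3&z
\end{pmatrix}.
\]
With a dot for $\pa_{\Lambda_1}$ and a prime for $\pa_x$, equation \eqref{lax}
reads
\begin{align*}
\dot u_1&=q_1r_1-q_2r_2-(q_1r_2)', &
\dot u_2&=q_1r_3, & \dot u_3&=-q_3r_2,\\
\dot q_2-\dot q_1&=q_2'-q_1^2r_2-u_1q_1-u_2q_3, &
\dot q_1&=q_1'-q_2, & \dot q_3&=q_3'-u_3q_1,\\
\dot r_1-\dot r_2&=r_1'+q_1r_2^2+u_1r_2+u_3r_3, &
\dot r_2&=r_2'+r_1, & \dot r_3&=r_3'+u_2r_2 .
\end{align*}

\end{document}
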